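\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Hessian Recovery of Order $2k$ on Unstructured Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Hessian recovery method for Lagrange elements of degree $k$ whose ultraconvergence needs no mesh structure. A least squares fit on a patch of diameter $O(h)$ is calibrated with the finite element approximations of a fixed number of monomials. For shape regular meshes in two or three dimensions and smooth variable coefficients, the maximum norm error is $O(h^{2k})$ plus the usual negative norm of the finite element error. The estimate holds up to the flat parts of a boundary with natural conditions. It improves the interior estimate of order $k+1$ obtained by Guo, Zhang and Zhao for constant coefficients and translation invariant meshes. We also prove that the order $2k$ is optimal, and that for linear elements no recovery based only on data within distance $O(h)$ converges on all quasi-uniform meshes.
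\end{abstract}

\maketitle

\section{Introduction}
Second derivatives of a computed solution are needed in anisotropic mesh adaptation, and they enter directly into some discretizations of non-divergence and fully nonlinear equations \cite{cgz,xwz}. Differentiating a finite element solution $u_h$ of degree $k$ twice gives only order $k-1$, and no information if $k=1$. For this reason the Hessian $Hu$ is usually recovered from values of $u_h$ on small patches, by methods derived from superconvergent patch recovery \cite{zz} or polynomial preserving recovery (PPR) \cite{zn}.

Early Hessian recovery methods are studied in \cite{av,ovall,picasso}. Guo, Zhang and Zhao \cite{gzz} defined an operator $H_h$ by applying PPR twice. Their main theorem is the interior estimate
\begin{equation}\label{gzz}
\|Hu-H_hu_h\|_{0,\infty,\Omega_0}\lesssim
\Big(\ln\frac1h\Big)^{\bar r}h^{k+1}\|u\|_{k+3,\infty,\Omega}+\|u-u_h\|_{-s,q,\Omega},
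\end{equation}
where $\bar r=1$ for $k=1$ and $\bar r=0$ otherwise. It assumes constant coefficients and a translation invariant mesh. Both assumptions remain in the recent survey \cite[Theorem 4.14]{survey}. The averaging operators of Bramble and Schatz \cite{bs} and Thom\'ee \cite{thomee} reach order $2k$ for $u$ and its derivatives, again in the interior of a uniform mesh. On irregular meshes one can gain accuracy by fitting on a much coarser mesh \cite{wang}, by extraction integrals over regions of fixed size \cite{bm}, or by smoothing iterations, where the gain depends on the number of steps \cite{bxz,lsz}. We know of no method with patches of diameter $O(h)$ that has been proved ultraconvergent for the Hessian on general meshes. For linear elements the usual methods are observed not to converge at all \cite{kh,picasso}.

In this article we remove the assumptions on the mesh structure and the constancy of the coefficients, and we raise the order from $k+1$ to $2k$. At each vertex we look for the polynomial of degree $m$ whose \emph{finite element approximation} has the same least squares fit as $u_h$, and we differentiate that polynomial. For $m=k+2$ the resulting operator $\cH_h$ satisfies \eqref{gzz} on every sufficiently fine shape regular mesh. For $m=2k+2$ it satisfies
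\begin{equation}\label{intro}
\|Hu-\cH_hu_h\|_{0,\infty,\Omega_0}\lesssim h^{2k}\|u\|_{2k+3,\infty,\Omega}+\|u-u_h\|_{-s,\Omega_1},
\end{equation}
where $\Omega_1$ is a neighborhood of $\Omega_0$, and $\Omega_0$ may reach a flat boundary with natural conditions (Theorem \ref{main}). The price is a fixed number of additional solves with the original stiffness matrix. They do not depend on the data and are done once for a given mesh and operator. Some such nonlocal step is unavoidable: Theorem \ref{nonlocal} shows that for $k=1$ neither $H_h$ nor any other purely local procedure converges on all quasi-uniform meshes. Theorem \ref{optimal} shows that the exponent $2k$ cannot be increased.

Several ideas are borrowed. Schatz \cite{schatz} showed that, on irregular meshes, the errors in the value and the gradient are of higher order at a point where suitable derivatives of $u$ vanish. Theorem \ref{flat} is a relative of that result, with the hypothesis placed on the discrete function and a conclusion for all derivatives. Corrected polynomials and iteration over dyadic scales come from the regularity theory of homogenization \cite{al,akm}. The local energy and duality arguments follow Nitsche and Schatz \cite{ns} and Demlow, Guzm\'an and Schatz \cite{dgs}. Dedner et al.\ \cite{dgpr} improve a given post-processed solution by means of its Ritz projection, which takes one global solve for each solution.

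\section{Preliminaries}
This section fixes the notation and the model problem, and describes the least squares fit that we use.

\subsection{Notation}
Let $\Omega\subset\RR^n$, $n\in\{2,3\}$, be a bounded Lipschitz polygon or polyhedron. For $\cA\subset\RR^n$, the Sobolev space $W^j_p(\cA)$, its norm $\|\cdot\|_{j,p,\cA}$ and its seminorm $|\cdot|_{j,p,\cA}$ always refer to $\cA\cap\Omega$. The index $p=2$ is dropped, and $(\cdot,\cdot)$ is the inner product of $L^2(\Omega)$. For open $\cA$ and an integer $s\ge0$ put
\[
\|v\|_{-s,\cA}=\sup\{(v,\phi):\ \phi\in C_0^\infty(\cA),\ \|\phi\|_{H^s(\RR^n)}\le1\}.
\]
This quantity increases with $\cA$ and decreases with $s$. We write $D^jv$ for the array of derivatives of order $j$, and $\PP_m$ for the polynomials of degree at most $m$, with some fixed norm $\|\cdot\|$.

Let $\cT_h$ be a conforming, shape regular simplicial mesh of $\Omega$ whose elements $T$ have diameters $h_T\le h$. Quasi-uniformity is not assumed. Let $S_h$ be the continuous Lagrange space of degree $k\ge1$, with node set $\mathcal N_h$ and nodal interpolant $v_I$. Standard interpolation and elementwise inverse estimates \cite{brenner} are used without comment.

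We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the fixed data (domains, bilinear form, cutoff functions, degrees and Sobolev indices), but depends on the mesh only through its shape regularity and the constant in \eqref{infsup} below.

\subsection{Model problem}
Let $\Gamma_D$ be a union of closed sides or faces of $\Omega$. It may be empty, as in \cite{gzz}. Put $V=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$, $V_h=V\cap S_h$, and
\[
B(u,v)=\int_\Omega(\mathcal D\nabla u+\mathbf bu)\cdot\nabla v+cuv\,dx .
\]
The coefficients belong to $C^\infty(\bar\Omega)$, and $\mathcal D$ is symmetric and uniformly positive definite. We assume that $B$ induces an isomorphism $V\to V'$ and that
\begin{equation}\label{infsup}
\|w\|_{1,\Omega}\lesssim\sup_{0\ne v\in V_h}\frac{B(w,v)}{\|v\|_{1,\Omega}},\qquad w\in V_h .
\end{equation}
The finite element approximation of $u\in V$ is $u_h=R_hu\in V_h$, defined by $B(u-R_hu,v)=0$ for all $v\in V_h$.

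Let $\Sigma$ be the union of $\Gamma_D$, the corners of $\Omega$ and, if $n=3$, its edges.

\begin{definition}
Let $\cA\subset\RR^n\setminus\Sigma$ be open. We call $(w,w_h)\in H^1(\cA)\times S_h$ a \emph{Galerkin pair} in $\cA$ if $B(w-w_h,v)=0$ for all $v\in S_h$ with $\supp v\subset\cA$. We call $g\in H^1(\cA)$ \emph{$B$-harmonic} in $\cA$ if $B(g,v)=0$ for all $v\in H^1(\Omega)$ with $\supp v\subset\cA$.
\end{definition}

Supports are closed subsets of $\bar\Omega$, so the test functions need not vanish on $\cA\cap\partial\Omega$. Adding a $B$-harmonic function to $w$ turns a Galerkin pair into a Galerkin pair.

An open ball $\cB_r=\cB(z,r)\subset\RR^n\setminus\Sigma$ is \emph{admissible} if $z\in\bar\Omega$, $r\le r_*$, and $\Omega\cap\cB_r$ is either $\cB_r$ or its intersection with a half-space. The number $r_*\le1$ depends only on the coefficients and is chosen in Section \ref{sec:local}. For an admissible ball, $\Omega\cap\cB_r$ is convex and contains half of $\cB_r$. Each point of $\bar\Omega\setminus\Sigma$ is the center of an admissible ball, with a radius that is uniform on compact subsets.

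We fix bounded open sets
\[
\Omega_0\subset\subset\Omega_1\subset\subset\RR^n\setminus\Sigma ,
\]
which need not be contained in $\Omega$. We also fix $R>0$ such that $\cB(z,R)$ is admissible and contained in $\Omega_1$ whenever $z\in\bar\Omega$ and $\dist(z,\Omega_0)\le R$.

\subsection{Polynomial preserving fit}
Fix an integer $m\ge k+1$. Let $L\ge100$ be a parameter, let $\rho=Lh$, and let $\cB_\rho=\cB(z,\rho)$ be admissible. The patch $\cK_z$ is the union of the elements contained in $\cB_\rho$. Define
\begin{equation}\label{fit}
\Pi_zv=\arg\min_{p\in\PP_m}|v-p|_z,\qquad
|v|_z^2=\sum_{T\subset\cK_z}|T|\sum_{y\in\mathcal N_h\cap T}v(y)^2 .
\end{equation}
Apart from the weights and the size of the patch, the case $m=k+1$ is the fit used in PPR \cite{zn}.

\begin{lemma}\label{ls}
For $L$ large enough, $\Pi_z$ is well defined. If $v\in S_h$ and $\Pi_zv=0$, then
\[
\|q\|_{0,\infty,\cB_\rho}\lesssim\rho^{-n/2}\|v-q\|_{0,\cB_\rho},\qquad q\in\PP_m,
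\]
with a constant independent of $L$.
\end{lemma}

\begin{proof}
By scaling on each element, $|w|_z$ is equivalent to $\|w_I\|_{0,\cK_z}$. Put $a=\rho^{n/2}\|q\|_{0,\infty,\cB_\rho}$. Since $\cK_z$ contains a half-ball of radius $\rho/2$, we have $a\lesssim\|q\|_{0,\cK_z}$. Also
\[
\|q-q_I\|_{0,\cK_z}\lesssim\rho^{n/2}h|q|_{1,\infty,\cB_\rho}\lesssim a/L .
\]
Hence $a\lesssim|q|_z$ for large $L$, so $|\cdot|_z$ is a norm on $\PP_m$. If $\Pi_zv=0$, then $v$ is orthogonal to $q$ in the corresponding inner product, and
$a\lesssim|q|_z\le|v-q|_z\lesssim\|v-q\|_{0,\cK_z}+a/L$.
The last term is absorbed for large $L$.
\end{proof}

\section{Hessian recovery method}
The fit $\Pi_z$ reproduces a polynomial from its nodal values. The input of a recovery method, however, is a Galerkin approximation. On a general mesh this differs from the interpolant by a rough function of size $h^{k+1}$, which a second difference amplifies to $h^{k-1}$. We therefore require exactness on Galerkin approximations of polynomials.

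Fix $\chi\in C_0^\infty(\RR^n\setminus\Sigma)$ with $\chi=1$ on $\Omega_1$. Define a linear map $Q_h:\PP_m\to S_h$ by
\begin{equation}\label{Q}
Q_hx^\alpha=\begin{cases}x^\alpha,&|\alpha|\le k,\\ R_h(\chi x^\alpha),&k<|\alpha|\le m.\end{cases}
\end{equation}
Given $u_h\in S_h$ and a vertex $z$ with $\dist(z,\Omega_0)\le h$, determine $p_z\in\PP_m$ from the square linear system
\begin{equation}\label{pz}
\Pi_zQ_hp_z=\Pi_zu_h .
\end{equation}
Its unique solvability is part of Theorem \ref{main}. With $\lambda_z$ the piecewise linear hat function of $z$, the recovered Hessian on $\Omega_0\cap\bar\Omega$ is
\begin{equation}\label{H}
(\cH_hu_h)(x)=\sum_z\lambda_z(x)\,Hp_z(x).
\end{equation}
More generally we put $D_h^\alpha u_h=\sum_z\lambda_zD^\alpha p_z$ for $|\alpha|\le m$. The matrix $\cH_hu_h$ is symmetric, and the polynomial preserving property takes the form
\[
\cH_hQ_hp=Hp,\qquad p\in\PP_m .
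\]

\begin{remark}
Computing $Q_h$ takes $\dim\PP_m-\dim\PP_k$ solves, and the same functions serve all vertices and all right-hand sides. After that, $p_z$ depends only on the values of $u_h$ in $\cK_z$. On a quasi-uniform mesh these are boundedly many, so applying $\cH_h$ is a sparse matrix-vector product.
\end{remark}

\emph{Example 1.} Let $n=2$, $k=1$ and $m=2$. For a symmetric matrix $A$ put $M_zA=H\Pi_zR_h(\tfrac12\chi\,x^TAx)$. Taking the Hessian of \eqref{pz} gives
\[
(\cH_hu_h)(z)=M_z^{-1}H\Pi_zu_h .
\]
Thus the usual quadratic fit is corrected by a $3\times3$ matrix, obtained from three solves. The choices $m=3$ and $m=4$ need $7$ and $12$ solves. The rates given by Theorem \ref{main} in these three cases are $h$, $h^2\ln(1/h)$ and $h^2$.

\emph{Example 2.} Consider the Laplacian with $n=2$, $k=1$, $m=3$, $\Omega_1\subset\subset\Omega$, and the regular pattern with grid step $h$. For $p\in\PP_3$ and an interior vertex $y$, both $B(p,\lambda_y)$ and $B(p_I,\lambda_y)$ equal $-h^2\Delta p(y)$. So $p\mapsto p_I$ has the properties listed in Lemma \ref{calib}, which are all that we use about $Q_h$. With this choice $p_z=\Pi_zu_h$, and no calibration is needed.

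\section{Superconvergence analysis}
The pair $(w,w_h)=(u-p_z,\,u_h-Q_hp_z)$ is a Galerkin pair with $\Pi_zw_h=0$. We shall show that this forces the derivatives of $w$ at $z$ to be small. The main tool is a lemma that brings $w$ closer to $w_h$ on a smaller ball by subtracting a $B$-harmonic function.

\subsection{Estimates on one ball}\label{sec:local}
Let $\cB_r$ be admissible. A rigid motion and a dilation map it to the unit ball $\cB_1$, and map $\Omega\cap\cB_r$ to $\{x\in\cB_1:x_n>-t\}$ for some $t\ge0$. For $j\in\mathbb Z$, let $\tn{v}_{j,r}$ be the norm $\|\cdot\|_{j,\cB_1}$ of the transformed function. The mesh size becomes $\delta=h/r$. After multiplication by $r^{2-n}$, the transformed form has uniformly smooth coefficients and the same ellipticity constant, and its lower order coefficients are $O(r)$.

In the new variables, let $W$ be the $H^1$ closure of the functions in $H^1(\Omega)$ supported in $\cB_1$. Integration in the direction $x_n$ gives $\|v\|_0\le2|v|_1$ on $W$. We can therefore choose $r_*$ so that $B$ is uniformly coercive on $W$.

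We use two regularity estimates for $0<a<b\le1$ and integers $j,s\ge0$. Their constants do not depend on the admissible ball. If $B(v,\zeta)=(v,\phi)$ for all $v\in H^1(\Omega)$ supported in $\cB_b$, then
\begin{equation}\label{reg}
\|\zeta\|_{j+2,\cB_a}\lesssim\|\phi\|_{j,\cB_b}+\|\zeta\|_{1,\cB_b}.
\end{equation}
If $g$ is $B$-harmonic in $\cB_b$, then
\begin{equation}\label{harm}
\|g\|_{j,\infty,\cB_a}\lesssim\|g\|_{-s,\cB_b}.
\end{equation}
Estimate \eqref{reg}, and \eqref{harm} for $s=0$, are the classical interior and natural boundary estimates \cite[Chapter 4]{mclean}.

To obtain \eqref{harm} for $s>0$, let $a\le a'<b'\le b$ and $0<\tau\le(b'-a')/2$. Average $g(x+\tau y)$ against a smooth kernel supported in $\{|y|<1,\ y_n>0\}$. Comparing $g$ with this average gives
\[
\|g\|_{0,\cB_{a'}}\lesssim\tau|g|_{1,\cB_{(a'+b')/2}}+\tau^{-s-n/2}\|g\|_{-s,\cB_b}.
\]
Take for $\tau$ a small multiple of $b'-a'$. Caccioppoli's inequality yields
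\[
\|g\|_{0,\cB_{a'}}\le\tfrac12\|g\|_{0,\cB_{b'}}+C(b'-a')^{-s-n/2}\|g\|_{-s,\cB_b}.
\]
Iteration over radii with geometrically decreasing gaps \cite[Lemma 1.1]{gg} removes the first term on the right, and the case $s=0$ then applies.

\begin{lemma}\label{step}
Let $\cB_r$ be admissible and $\delta=h/r\le1/100$. Let $(v,w_h)$ be a Galerkin pair in $\cB_r$ with $v\in W^{m+1}_\infty(\cB_r)$, and put $\varepsilon=\tn{v-w_h}_{1,r}$. Then there is $\tilde v\in W^{m+1}_\infty(\cB_{r/2})$ such that $v-\tilde v$ is $B$-harmonic in $\cB_{r/2}$ and
\begin{align}
\tn{\tilde v-w_h}_{1-k,r/2}&\lesssim\delta^k\varepsilon,\label{s1}\\
r^j|v-\tilde v|_{j,\infty,\cB_{r/2}}&\lesssim\tn{v-w_h}_{1-k,r}+\delta^k\varepsilon,\qquad0\le j\le m+1,\label{s2}\\
\tn{\tilde v-w_h}_{1,r/2}&\lesssim\delta^kr^{k+1}|v|_{k+1,\infty,\cB_r}+\delta\varepsilon.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
We work on the unit ball. Let $e=v-w_h$, and take $\eta\in C_0^\infty(\cB_{0.8})$ with $\eta=1$ on $\cB_{0.7}$. Define $\psi\in W$ by
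\[
B(\psi,\varphi)=B(e,\eta\varphi),\qquad\varphi\in W,
\]
and set $\tilde v=w_h+\psi$. Then $v-\tilde v=e-\psi$ is $B$-harmonic in $\cB_{0.7}$.

For $\phi\in C_0^\infty(\cB_1)$, let $\zeta\in W$ solve $B(\varphi,\zeta)=(\varphi,\phi)$ for all $\varphi\in W$. By Galerkin orthogonality and \eqref{reg}, for $1\le j\le k$,
\[
|(\psi,\phi)|=|B(e,\eta\zeta-(\eta\zeta)_I)|\lesssim\varepsilon\delta^j\|\eta\zeta\|_{j+1,\cB_1}\lesssim\varepsilon\delta^j\|\phi\|_{j-1,\cB_1}.
\]
Hence
\begin{equation}\label{psi}
\|\psi\|_{0,\cB_1}\lesssim\delta\varepsilon,\qquad\|\psi\|_{1-k,\cB_1}\lesssim\delta^k\varepsilon,
\end{equation}
which proves \eqref{s1}. From \eqref{harm} we get
\begin{equation}\label{diff}
\|v-\tilde v\|_{m+1,\infty,\cB_{0.6}}\lesssim\|e\|_{1-k,\cB_1}+\delta^k\varepsilon\lesssim\varepsilon,
\end{equation}
which proves \eqref{s2}.

For \eqref{s3} we use the energy argument of \cite{dgs}. Take $\omega\in C_0^\infty(\cB_{0.55})$ with $\omega=1$ on $\cB_{0.5}$. Let $\cK\subset\cB_{0.6}$ be the union of the elements that meet $\supp\omega$. Put $\theta=\tilde v_I-w_h$ on $\cK$ and $\xi=(\omega^2\theta)_I$. Since $D^{k+1}\theta=0$ on each element, the Leibniz rule and inverse estimates give
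\begin{align*}
\|\omega^2\theta-\xi\|_{1,T}&\lesssim h_T^k\big(\|\omega\|_{0,\infty,T}|\theta|_{k,T}+\|\theta\|_{k-1,T}\big)\\
&\lesssim h_T\big(\|\omega\|_{0,\infty,T}|\theta|_{1,T}+\|\theta\|_{0,T}\big)
\lesssim h_T\big(\|\omega\theta\|_{1,T}+\|\theta\|_{0,T}\big).
\end{align*}
The last step uses that $\omega$ varies by $O(h_T)$ on $T$. As $(\tilde v,w_h)$ is a Galerkin pair in $\cB_{0.7}$,
\[
B(\theta,\omega^2\theta)=B(\theta,\omega^2\theta-\xi)+B(\tilde v_I-\tilde v,\xi).
\]
The left side equals $B(\omega\theta,\omega\theta)+O(\|\theta\|_{0,\cK}^2)$. Coercivity and $h_T\|\theta\|_{1,T}\lesssim\|\theta\|_{0,T}$ therefore imply
\[
\|\omega\theta\|_{1,\cK}^2\lesssim\big(\|\theta\|_{0,\cK}+\|\tilde v-\tilde v_I\|_{1,\cK}\big)\big(\|\omega\theta\|_{1,\cK}+\|\theta\|_{0,\cK}\big).
\]
Since $\psi=\theta+(\tilde v-\tilde v_I)$, Young's inequality gives
\[
\|\psi\|_{1,\cB_{0.5}}\lesssim\delta^k|\tilde v|_{k+1,\infty,\cB_{0.6}}+\|\psi\|_{0,\cB_1}.
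\]
Inserting \eqref{psi} and \eqref{diff} proves \eqref{s3}.
\end{proof}

\subsection{The calibration functions}
Because of the cutoff $\chi$, the corners of $\Omega$ do not affect the accuracy of $Q_h$. No global regularity of the dual problem is assumed in the next lemma.

\begin{lemma}\label{calib}
For $p\in\PP_m$, $(p,Q_hp)$ is a Galerkin pair in $\Omega_1$. For small $h$,
\[
\|Q_hp\|_{1,\Omega_1}\lesssim\|p\|,\qquad\|p-Q_hp\|_{1-k,\Omega_1}\lesssim h^{2k}\|p\| .
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{Q} and \eqref{infsup}. For the third, let $U=\chi x^\alpha$, $U_h=R_hU$ and $e=U-U_h$, so that $\|e\|_{1,\Omega}\lesssim h^k$. Put $d(x)=\dist(x,\Sigma)$, and fix $t>0$ with $d\ge6t$ on $\supp\chi$. It suffices to show that $X=\|e\|_{1-k,\{d>t\}}$ is $O(h^{2k})$. Assume $2h<t$.

First consider the band $\cA=\{2t\le d\le5t\}$. In an admissible ball of fixed radius $r\le t$ centered in $\cA$, the pair $(0,U_h)$ is a Galerkin pair. Estimates \eqref{s2} and \eqref{s3} give
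\[
\tn{U_h}_{1,r/2}\lesssim(h/r)\tn{U_h}_{1,r}+\tn{U_h}_{1-k,r}.
\]
Apply this $k$ times, and cover $\cA\cap\bar\Omega$ by finitely many balls of radius $2^{-k}r$. Since $e=-U_h$ on $\{d<6t\}$, we obtain
\[
\|U_h\|_{1,\cA}\lesssim h^k\|e\|_{1,\Omega}+X\lesssim h^{2k}+X .
\]

Next take a smooth $\sigma$ with $\sigma=1$ on $\{d\le3t\}$ and $\sigma=0$ on $\{d\ge4t\}$. For $v\in V_h$ we have $B(U_h,(\sigma v)_I)=B(U,(\sigma v)_I)=0$. Thus
\[
B((\sigma U_h)_I,v)=B((\sigma U_h)_I,v)-B(U_h,(\sigma v)_I).
\]
An element on which $\sigma$ is constant contributes nothing to the right side, and all other elements lie in $\cA$. The right side is therefore $O(\|U_h\|_{1,\cA}\|v\|_{1,\Omega})$, and \eqref{infsup} gives $\|(\sigma U_h)_I\|_{1,\Omega}\lesssim\|U_h\|_{1,\cA}$. Consequently
\begin{equation}\label{corner}
\|e\|_{1,\{d\le5t\}}\lesssim h^{2k}+X .
\end{equation}

Finally, let $\phi\in C_0^\infty(\{d>t\})$ with $\|\phi\|_{H^{k-1}(\RR^n)}\le1$, and let $\zeta\in V$ solve $B(v,\zeta)=(v,\phi)$ for all $v\in V$. By \eqref{reg}, $\zeta_1=(1-\sigma)\zeta$ is bounded in $H^{k+1}(\Omega)$. The embedding $L^2(\Omega)\subset V'$ is compact, so $\zeta_2=\sigma\zeta$ ranges over a relatively compact subset of $V$. The Scott--Zhang operators $J_h:V\to V_h$ \cite{brenner} are uniformly bounded and converge strongly to the identity. Hence $\|\zeta_2-J_h\zeta_2\|_{1,\Omega}\le\gamma(h)$, where $\gamma(h)\to0$ independently of $\phi$ and of the mesh. Moreover $\zeta_2-J_h\zeta_2$ is supported in $\{d\le5t\}$. By \eqref{corner},
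\[
|(e,\phi)|=|B(e,\zeta_1-(\zeta_1)_I)+B(e,\zeta_2-J_h\zeta_2)|\lesssim h^{2k}+\gamma(h)(h^{2k}+X).
\]
Take the supremum over $\phi$ and absorb the term $\gamma(h)X$.
\end{proof}

\subsection{Galerkin pairs with vanishing fit}
For $0\le j\le m$ define
\begin{equation}\label{mu}
\mu_j=\begin{cases}
h^{m+1-j},&m+1-j<2k,\\
h^{2k}\ln(1/h),&m+1-j=2k,\\
h^{2k},&m+1-j>2k.
\end{cases}
\end{equation}
For $h\le1/3$ we have $h^{2k}\le\mu_j\le h$ and $h^{m+1-j}\le\mu_j$, and also $h\mu_{j+1}\le\mu_j$ if $j<m$.

\begin{theorem}\label{flat}
There is $L_0$ such that the following holds for each fixed $L\ge L_0$ and all sufficiently small $h$. Let $\cB_R=\cB(z,R)$ be admissible, and let $(w,w_h)$ be a Galerkin pair in $\cB_R$ with $w\in W^{m+1}_\infty(\cB_R)$ and $\Pi_zw_h=0$. Then, for $0\le j\le m$ and $s\ge0$,
\[
|D^jw(z)|\lesssim\mu_j\Lambda+\|w-w_h\|_{-s,\cB_R},\qquad
\Lambda=\|w\|_{m+1,\infty,\cB_R}+\|w_h\|_{1,\cB_R}.
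\]
The constant may depend on $L$.
\end{theorem}

\begin{proof}
We may assume $s\ge k-1$. In Steps 1--3 all constants are independent of $L$. Choose $J$ with $R/2<2^J\rho\le R$, and take $h$ so small that $J\ge k+2$. For $0\le i\le J$ put
\[
r_i=2^{J-i}\rho,\qquad\delta_i=h/r_i=2^{i-J}/L .
\]
Let $v_0=w$. For $i<J$, let $v_{i+1}$ be the function that Lemma \ref{step} associates with the pair $(v_i,w_h)$ in $\cB_{r_i}$. Then $w-v_i$ is $B$-harmonic in $\cB_{r_i}$, and $(v_i,w_h)$ is a Galerkin pair there. Write $\varepsilon_i=\tn{v_i-w_h}_{1,r_i}$.

\emph{Step 1: the largest balls.} For $i\le k+1$ the radius $r_i$ is comparable to $R$, and $\delta_i$ is comparable to $h$. Starting from $\varepsilon_0\lesssim\Lambda$, induction with \eqref{s2} and \eqref{s3} gives
\begin{equation}\label{start}
\|v_i\|_{m+1,\infty,\cB_{r_i}}\lesssim\Lambda,\qquad\varepsilon_i\lesssim h^{\min(i,k)}\Lambda,\qquad0\le i\le k+1 .
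\end{equation}
By \eqref{s1}, $\tn{v_{k+1}-w_h}_{1-k,r_{k+1}}\lesssim h^{2k}\Lambda$. Applying \eqref{harm} to $w-v_{k+1}$, we find
\begin{equation}\label{top}
|D^j(w-v_{k+1})(z)|\lesssim h^{2k}\Lambda+\|w-w_h\|_{-s,\cB_R}.
\end{equation}
It remains to bound $D^jv_{k+1}(z)$.

\emph{Step 2: the increments.} Introduce the finite numbers
\[
F=\max_{k\le i\le J}\frac{\varepsilon_i}{\delta_i^kr_i^{m+1}},\qquad E=\Lambda+F/L .
\]
Let $k+1\le i<J$. Combine \eqref{s2} on $\cB_{r_i}$ with \eqref{s1} on $\cB_{r_{i-1}}$. For $0\le j\le m+1$ this gives
\begin{equation}\label{incr}
|v_i-v_{i+1}|_{j,\infty,\cB_{r_{i+1}}}\lesssim r_i^{-j}\big(\delta_{i-1}^k\varepsilon_{i-1}+\delta_i^k\varepsilon_i\big)\lesssim\delta_i^{2k}r_i^{m+1-j}F .
\end{equation}
Take $j=m+1$ and sum over $i$. Since $\sum_i\delta_i^{2k}\le2/L$, we obtain from \eqref{start}
\begin{equation}\label{high}
|v_i|_{m+1,\infty,\cB_{r_i}}\lesssim E,\qquad k+1\le i\le J .
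\end{equation}

\emph{Step 3: the bound for $F$.} Let $q\in\PP_m$ be the Taylor polynomial of $v_J$ at $z$. Lemma \ref{ls}, estimate \eqref{high} and $\varepsilon_J\le L^{-k}\rho^{m+1}F$ give
\[
\|q\|_{0,\infty,\cB_\rho}\lesssim\tn{w_h-v_J}_{0,\rho}+\tn{v_J-q}_{0,\rho}\lesssim\rho^{m+1}E .
\]
Hence $|D^jv_J(z)|\lesssim\rho^{m+1-j}E$ for $j\le m$. Adding the increments \eqref{incr}, we get for $k+1\le i\le J$ and $j\le m$
\begin{equation}\label{jet}
|D^jv_i(z)|\lesssim\rho^{m+1-j}E+F\sum_{l=i}^{J-1}\delta_l^{2k}r_l^{m+1-j}.
\end{equation}
As $\delta_l^{2k}\le1/L$ and $m+1-j\ge1$, the right side is $O(r_i^{m+1-j}E)$. Taylor's formula and \eqref{high} now give $|v_i|_{k+1,\infty,\cB_{r_i}}\lesssim r_i^{m-k}E$. Inserting this in \eqref{s3},
\[
\varepsilon_{i+1}\lesssim\delta_i^kr_i^{m+1}(E+\delta_iF)\lesssim\delta_{i+1}^kr_{i+1}^{m+1}E,\qquad k+1\le i<J .
\]
The indices $k$ and $k+1$ in the definition of $F$ are covered by \eqref{start}. Thus $F\le C_0(\Lambda+F/L)$, with $C_0$ independent of $L$. Choose $L_0\ge\max(100,2C_0)$ large enough for Lemma \ref{ls}. Then $F\lesssim\Lambda$ and $E\lesssim\Lambda$.

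\emph{Step 4: conclusion.} Fix $L\ge L_0$. With $i=k+1$, estimate \eqref{jet} becomes
\[
|D^jv_{k+1}(z)|\lesssim\Big(h^{m+1-j}+h^{2k}\sum_{l=k+1}^{J-1}r_l^{m+1-j-2k}\Big)\Lambda\lesssim\mu_j\Lambda .
\]
The three cases in \eqref{mu} correspond to the sign of the exponent in the sum. Together with \eqref{top}, this proves the theorem.
\end{proof}

\subsection{Ultraconvergence for elements of any order}
We can now prove the main result.

\begin{theorem}\label{main}
Let $k\ge1$ and $m\ge k+1$, and fix $L\ge L_0$. There is $h_0>0$ such that, on every shape regular mesh with $h\le h_0$, the systems \eqref{pz} are uniquely solvable and the following holds. Let $(u,u_h)$ be a Galerkin pair in $\Omega_1$ with $u\in W^{m+1}_\infty(\Omega_1)$, and put
\[
\mathcal M=\|u\|_{m+1,\infty,\Omega_1}+\|u_h\|_{1,\Omega_1}.
\]
Then, for $|\alpha|\le m$ and every integer $s\ge0$,
\begin{equation}\label{general}
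\|D^\alpha u-D_h^\alpha u_h\|_{0,\infty,\Omega_0}\lesssim\mu_{|\alpha|}\mathcal M+\|u-u_h\|_{-s,\Omega_1}.
\end{equation}
In particular, for $m=2k+2$,
\begin{equation}\label{hess}
\|Hu-\cH_hu_h\|_{0,\infty,\Omega_0}\lesssim h^{2k}\mathcal M+\|u-u_h\|_{-s,\Omega_1}.
\end{equation}
The constants and $h_0$ may depend on $L$ and on the shape regularity.
\end{theorem}

\begin{proof}
Assume again $s\ge k-1$, and let $z$ be a vertex with $\dist(z,\Omega_0)\le h$. On $\PP_m$, the norm $\|p\|$ is equivalent to $\sum_{j\le m}|D^jp(z)|$, uniformly in $z\in\bar\Omega$. If $\Pi_zQ_hp=0$, then Theorem \ref{flat} and Lemma \ref{calib} give $\|p\|\lesssim h\|p\|$. So for small $h$ the map $\Pi_zQ_h:\PP_m\to\PP_m$ is injective, hence invertible.

Now apply Theorem \ref{flat} to $(u-p_z,\,u_h-Q_hp_z)$. By Lemma \ref{calib} and $h^{2k}\le\mu_j$,
\begin{equation}\label{vertex}
|D^j(u-p_z)(z)|\lesssim\mu_j(\mathcal M+\|p_z\|)+\|u-u_h\|_{-s,\Omega_1},\qquad0\le j\le m .
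\end{equation}
The last term is $O(\mathcal M)$. Summing over $j$ gives $\|p_z\|\lesssim\mathcal M+h\|p_z\|$. Hence $\|p_z\|\lesssim\mathcal M$, and this term may be dropped from \eqref{vertex}.

Let $x\in\Omega_0$ lie in an element with vertex $z$. Taylor's formula and the inequalities following \eqref{mu} give
\begin{align*}
|D^\alpha(u-p_z)(x)|&\lesssim\sum_{j=|\alpha|}^mh^{j-|\alpha|}|D^j(u-p_z)(z)|+h^{m+1-|\alpha|}|u|_{m+1,\infty,\Omega_1}\\
&\lesssim\mu_{|\alpha|}\mathcal M+\|u-u_h\|_{-s,\Omega_1}.
\end{align*}
The $\lambda_z$ are nonnegative and sum to one, so \eqref{general} follows. For $m=2k+2$ we have $\mu_2=h^{2k}$, which gives \eqref{hess}.
\end{proof}

\begin{remark}
If $u_h=R_hu$, then $\|u_h\|_{1,\Omega}\lesssim\|u\|_{1,\Omega}$, so \eqref{hess} implies \eqref{intro}. For $m=k+2$ we have $\mu_2=(\ln(1/h))^{\bar r}h^{k+1}$. If $\Omega_1\subset\Omega$, the Sobolev embedding gives $\|v\|_{-s-2,\Omega_1}\lesssim\|v\|_{-s,q,\Omega}$ for the $W^{-s}_q$ norm in \eqref{gzz} and any $q\ge1$. Thus $\cH_h$ satisfies \eqref{gzz} with the same regularity of $u$. Taking $m=2k+|\alpha|$, $|\alpha|\ge1$, recovers any derivative $D^\alpha u$ with order $2k$.
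\end{remark}

\begin{remark}\label{pollution}
As in \eqref{gzz}, the negative norm measures pollution from the rest of the domain. Let $u_h=R_hu$, and let $\zeta_\phi$ be the dual solution with load $\phi$. Then
\[
\|u-u_h\|_{-s,\Omega_1}\lesssim\inf_{v\in V_h}\|u-v\|_{1,\Omega}\ \sup_\phi\inf_{v\in V_h}\|\zeta_\phi-v\|_{1,\Omega},
\]
where $\phi$ runs over the test functions that define the norm. This is $O(h^{k+1})$ if $u\in H^{k+1}(\Omega)$ and the dual problem is $H^2$ regular. It is $O(h^{2k})$ if both factors are $O(h^k)$. For Poisson's equation on a polygon with a smooth load and zero Dirichlet data, the latter is achieved by grading the mesh at the corners \cite{bnz}. Theorem \ref{main} allows such meshes.
\end{remark}

\section{Lower bounds}
Two examples show the limits of local recovery. In both, $\Omega=(-1,1)^2$, $\Gamma_D=\partial\Omega$ and $B(u,v)=(\nabla u,\nabla v)$. The meshes are built on a square grid of step $h$, with $1/h$ an integer.

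\subsection{The order $2k$ is optimal}
By odd reflection, the solution in $H^1_0(\Omega)$ of $-\Delta v=\phi\in C_0^\infty(\Omega)$ satisfies $\|v\|_{j+2,\Omega}\lesssim\|\phi\|_{j,\Omega}$ for every $j$. By Remark \ref{pollution} with $s=k-1$, the whole right side of \eqref{hess} is then $O(h^{2k})$ for smooth $u$. No procedure that reads $u_h$ only near the point of evaluation has a higher order on all meshes, even if it is nonlinear and knows the whole mesh. Indeed, it cannot distinguish the function $u$ in the next theorem from $-u$.

\begin{theorem}\label{optimal}
Let $k\ge1$ and $M\ge2$ be integers. There are $\kappa>0$ and a quasi-uniform sequence of meshes with $h\to0$, on each of which some $u\in C^\infty(\bar\Omega)\cap H_0^1(\Omega)$ satisfies
\[
\|u\|_{M,\infty,\Omega}=1,\qquad R_hu=0\ \text{ in }\cB(0,\tfrac14),\qquad|\partial_1^2u(0)|\ge\kappa h^{2k}.
\]
\end{theorem}

\begin{proof}
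For $j\le8$, let $\cC_j$ be the disc with center $(\frac12,\frac12)$ and radius $j/20$. These discs lie in $\Omega$ and do not meet $\cB(0,\frac14)$. Let $\cT_h$ be the regular pattern. Form $\tilde\cT_h$ by dividing every triangle that meets $\cC_2$ into $N^2$ congruent ones, and splitting each neighbor with hanging nodes from its barycenter. For fixed $N$ these meshes are quasi-uniform, and $V_h\subset\tilde V_h$. For small $h$ all modified triangles lie in $\cC_3$.

Let $\kappa\le1$, and suppose that neither mesh admits a function $u$ as in the statement. We derive a contradiction for large $N$, small $\kappa$ and all small $h$. The constants below do not depend on $N$ or $\kappa$.

We begin with the Hahn--Banach argument familiar from optimal recovery. On the kernel of $u\mapsto R_hu|_{\cB(0,1/4)}$, the functional $\partial_1^2u(0)$ has norm at most $\kappa h^{2k}$. Extend it to $C^\infty(\bar\Omega)\cap H_0^1(\Omega)$ with the same norm. The difference between $\partial_1^2u(0)$ and the extension has the form $\Phi(R_hu)$, where $\Phi$ is linear on $V_h$ and depends only on values in $\cB(0,\frac14)$. Write $\Phi=B(\cdot,\zeta_h)$ with $\zeta_h\in V_h$. Then $B(\zeta_h,v)=0$ for all $v\in V_h$ supported in $\cC_8$, and
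\begin{equation}\label{hb}
|\partial_1^2u(0)-B(u,\zeta_h)|\le\kappa h^{2k}\|u\|_{M,\infty,\Omega},\qquad u\in C^\infty(\bar\Omega)\cap H_0^1(\Omega).
\end{equation}
The second mesh gives $\tilde\zeta_h\in\tilde V_h$ in the same way. Put $\theta=\tilde\zeta_h-\zeta_h$.

Let $G$ be the Green function of $\Omega$ and $\zeta(y)=\partial_{x_1}^2G(0,y)$. This function is harmonic in $\Omega\setminus\{0\}$ and unbounded near $0$. By analyticity it is not a polynomial on $\cC_1$. Taylor expansion on the elements in a disc where $D^{k+1}\zeta\ne0$ therefore gives $c_1>0$ such that, for small $h$,
\begin{equation}\label{below}
\inf_{v\in V_h}|\zeta-v|_{1,\cC_1}\ge c_1h^k .
\end{equation}
Using \eqref{hb} with $-\Delta u=\phi\in C_0^\infty(\cC_8)$, we find
\[
\|\zeta-\zeta_h\|_{-M,\cC_8}+\|\zeta-\tilde\zeta_h\|_{-M,\cC_8}\lesssim\kappa h^{2k}.
\]

We recall the interior estimate of \cite{ns}. If $\cA\subset\subset\cA'\subset\subset\Omega$, the mesh is quasi-uniform of small size $h'$ in $\cA'$, and $(w,w_h)$ is a Galerkin pair there, then
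\[
\|w-w_h\|_{1,\cA}\lesssim(h')^k\|w\|_{k+1,\cA'}+\|w-w_h\|_{-M,\cA'}.
\]
Apply it to $(\zeta,\zeta_h)$ in $\cC_8$, to $(\zeta,\tilde\zeta_h)$ in $\cC_2$, and to $(0,\theta)$ in $\cC_8\setminus\bar\cC_3$. In each case the mesh is uniform in the region concerned. We obtain
\begin{equation}\label{three}
\|\zeta_h\|_{1,\cC_7}\lesssim1,\qquad
\|\zeta-\tilde\zeta_h\|_{1,\cC_1}\lesssim(h/N)^k+\kappa h^{2k},\qquad
\|\theta\|_{1,\cC_7\setminus\cC_4}\lesssim\kappa h^{2k}.
\end{equation}

Take $\omega\in C_0^\infty(\cC_6)$ with $\omega=1$ on $\cC_5$, and interpolate on $\tilde\cT_h$. Then $(\omega\zeta_h)_I$ belongs to $V_h$, so both terms vanish in
\[
B(\tilde\zeta_h,(\omega\theta)_I)-B(\theta,(\omega\zeta_h)_I)=0 .
\]
On elements where $\omega\equiv1$ the integrand is $|\nabla\theta|^2$. The other elements that contribute lie in $\cC_7\setminus\cC_4$, and by \eqref{three} their total contribution is $O(\kappa h^{2k})$. Hence $|\theta|_{1,\cC_1}^2\lesssim\kappa h^{2k}$, and
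\[
|\zeta-\zeta_h|_{1,\cC_1}\le|\zeta-\tilde\zeta_h|_{1,\cC_1}+|\theta|_{1,\cC_1}\lesssim(N^{-k}+\sqrt\kappa\,)h^k .
\]
For large $N$ and small $\kappa$ this contradicts \eqref{below}.
\end{proof}

\subsection{Nonlocal information is necessary}
Now let $k=1$. We solve $-\Delta u=1$ with inhomogeneous Dirichlet data, imposed by interpolation. The criss-cross mesh is obtained by joining the center of each grid square to its corners.

\begin{theorem}\label{nonlocal}
There is $\kappa>0$ with the following property. Let $2h\le r\le1/6$, and put
\[
u=-\tfrac14|x|^2,\qquad\tilde u=u-\kappa(h/r)^2(x_1^2-x_2^2).
\]
Let $u_h$ be the linear finite element approximation of $u$ on the criss-cross mesh. There is a mesh, quasi-uniform with absolute constants and equal to the criss-cross mesh in $\cB(0,r)$, on which the approximation $\tilde u_h$ of $\tilde u$ satisfies $\tilde u_h=u_h$ in $\cB(0,r)$.
\end{theorem}

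\begin{proof}
In each grid square $Q$ with center $x_Q$, move the interior vertex to $x_Q+\frac h2(a_Q,b_Q)$, where $|a_Q|,|b_Q|\le\frac12$. All such meshes are uniformly quasi-uniform.

We first eliminate the interior vertex. On the reference square $[-1,1]^2$ with interior vertex $(a,b)$, any four corner values are those of an affine function plus a multiple of $x_1x_2$. Let $\varphi$ be piecewise linear, with the corner values of $x_1x_2$ and the value $\tau$ at $(a,b)$. Summing over the four triangles gives $\int\varphi=4\tau/3$ and
\[
\int|\nabla\varphi|^2=4+\frac{(\tau-a)^2}{1-b}+\frac{(\tau+a)^2}{1+b}+\frac{(\tau-b)^2}{1-a}+\frac{(\tau+b)^2}{1+a}.
\]
The energy is minimal at $\tau=ab$, where it equals $4+2a^2+2b^2$. Affine functions are their own discrete harmonic extensions, and they are orthogonal to $\varphi$ in energy because $\int\nabla\varphi=0$. For comparison, the five-point form on one square is half the sum of the squared differences along the sides. It is exact on affine functions, has the same orthogonality, and takes the value $8$ on $x_1x_2$.

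Let $\Delta_h$ be the five-point Laplacian, and put
\[
\beta v(x)=\frac14\sum_{\nu\in\{-1,1\}^2}\nu_1\nu_2\,v\big(x+\tfrac h2\nu\big).
\]
Then $\beta v(x_Q)$ is the coefficient of $x_1x_2$ in the reference coordinates of $Q$. By the preceding computation, the values $U$ of the finite element solution at the grid points $y$ are characterized by the boundary data and the equations
\begin{multline}\label{cond}
h^2\sum_y(-\Delta_hU(y)-1)v(y)\\
+\sum_Q\Big[(2a_Q^2+2b_Q^2-4)\beta U(x_Q)-\frac{h^2}3a_Qb_Q\Big]\beta v(x_Q)=0
\end{multline}
for all grid functions $v$ that vanish on $\partial\Omega$. We have $-\Delta_hu=-\Delta_h\tilde u=1$ and $\beta u=\beta\tilde u=0$. In particular $U=u$ on the criss-cross mesh.

The polynomial $P=x_1x_2(x_1^2-x_2^2)$ satisfies
\[
\Delta_hP=0,\qquad\beta P=\tfrac34h^2(x_1^2-x_2^2),\qquad\beta^2P=0 .
\]
Fix $\omega\in C_0^\infty(\cB(0,4))$ with $\omega=1$ on $\cB(0,3)$, and set $\Psi(x)=\frac43\kappa r^{-2}\omega(x/r)P(x)$. Then $|D^2\Psi|\lesssim\kappa$. So the numbers
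\[
X_Q=\Delta_h\Psi(x_Q),\qquad Y_Q=h^{-2}\beta^2\Psi(x_Q)
\]
are $O(\kappa)$. They vanish if $Q$ meets $\cB(0,r)$.

We now choose the mesh so that $U=\tilde u+\beta\Psi$ solves \eqref{cond}. This function has the boundary values of $\tilde u$. The operator $\beta$ is symmetric and commutes with $\Delta_h$, so $\sum_y(\Delta_h\beta\Psi)(y)v(y)=\sum_QX_Q\,\beta v(x_Q)$. It therefore suffices that, for every $Q$,
\[
\tfrac13a_Qb_Q+X_Q-(2a_Q^2+2b_Q^2-4)Y_Q=0 .
\]
Put $(a_Q,b_Q)=(t,|t|)$. At $t=\pm\frac12$ the left side is $\pm\frac1{12}+O(\kappa)$, so for small $\kappa$ there is a root $t\in(-\frac12,\frac12)$. When $X_Q=Y_Q=0$ we choose $t=0$.

On each square that meets $\cB(0,r)$, the two meshes now agree, and $\tilde u+\beta\Psi=u$ at the corners. The value at the center is determined by the corner values and the load. Hence $\tilde u_h=u_h$ on these squares.
\end{proof}

\begin{remark}
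In Theorem \ref{nonlocal}, $\partial_1^2u-\partial_1^2\tilde u=2\kappa(h/r)^2$. A procedure that sees the mesh, the load and the discrete solution only in $\cB(0,r)$ must therefore have an error of at least $\kappa(h/r)^2$ at the origin in one of the two cases. With $r=O(h)$ it cannot converge. This applies to $H_h$, and it gives a rigorous form to the observations in \cite{kh,picasso}. Second order accuracy requires $r\gtrsim1$. On the other hand, $u-u_h$ and $\tilde u-\tilde u_h$ are uniformly $O(h^2)$, so by Theorem \ref{main} the operator $\cH_h$ with $m=4$ has error $O(h^2)$ in both cases.
\end{remark}

\section{Concluding remarks}
Calibrating a local fit with finite element approximations of polynomials gives a Hessian recovery of order $2k$, up to the usual pollution term, on general shape regular meshes and for variable coefficients. This order is optimal for methods that read $u_h$ locally. For linear elements, information from outside the patch cannot be dispensed with.

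The analysis has limits. The constants $L_0$ and $h_0$ are not explicit, integrals and linear solves are assumed exact, and we have not tested the method numerically. The patch radius is tied to the largest element, so on a strongly graded mesh a patch may contain many nodes. Estimates in terms of the local mesh size, and estimates up to a Dirichlet boundary, are not proved here.

\end{document}
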